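\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\K{{\mathbb K}}
\def\M{{\bf M}}
\def\F{{\bf F}}
\def\TT{{\mathcal T}}
\def\TD{{\mathfrak{TD}}}
\def\WQSym{{\bf WQSym}}
\def\<{\langle}
\def\>{\rangle}

\title[Plane trees and hook length formulas]
{Plane trees, $2\times2$ matrices, and the classification of hook length formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli and Thibon counted the packed words with a given plane tree
by iterated summation, and Novelli and Thibon found a $(q,t)$-analog which is
a product over the nodes. Both are special cases of a formula depending on two
$2\times2$ matrices, which need not commute. We prove it by means of a
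functional equation for the weights of the nodes. We then solve this equation
completely, which classifies the hook length formulas for plane trees coming
from characters of word quasi-symmetric functions.
\end{abstract}

\maketitle

\section{Introduction}

Attach to each plane tree $T$, with subtrees $T_1,\ldots,T_k$, the polynomial
defined by
\begin{equation}\label{old}
x_T(t)=\sum_{i=0}^{t-1}x_{T_1}(i)\cdots x_{T_k}(i),
\end{equation}
a leaf having the value $1$. Hivert, Novelli and Thibon
\cite[Theorem 3.1]{HNT} proved that the coefficient of $\binom tj$ in $x_T(t)$
counts the packed words with tree $T$ and greatest letter $j$. For the tree of
the word $243411$, one finds $6\binom t4+6\binom t3+\binom t2$, hence $13$
words. In contrast with Knuth's formula for binary trees \cite{Kn}, the answer
does not factor.

It does factor if the words are suitably weighted. Cut a word of length $n$ at
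the occurrences of its greatest letter, let $r_1,\ldots,r_k$ be the lengths of
the pieces, and form
\begin{equation}\label{exw}
-\frac{(r_1+1)(r_2+2)\cdots(r_{k-1}+2)(r_k+1)}{n}\,.
\end{equation}
Erase this letter, repeat, and multiply the results. Thus $243411$ gets the
weight $(-3)(-\frac32)(-1)(-1)$, and our thirteen words give
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ccccccc}
121211&131322&132311&132322&231311&231322&232311\\
6&-9/2&-6&-6&-4&-9/2&-9/2\\[4pt]
142433&143422&241433&243411&341422&342411\\
9/2&6&9/2&9/2&4&3
\end{array}
\]
The total is $3=(-3)(-1)(-1)(-1)$. This is the product of (\ref{exw}) over the
four nodes of the tree, the $r_i$ being now the sizes of the subtrees of a
node. Where does such an identity come from, and can one find all of them?

The closest earlier result is due to Novelli and Thibon
\cite[Theorem 8.1]{NT2}. Using a specialization from \cite{KLT}, they obtained
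for a tree of size $n$ whose root has arity $k$ the product
\begin{equation}\label{NT}
\frac{1-s^{k-1}}{1-q^n}\prod_{v\neq{\rm root}}
\frac{q^{h_v}-s^{k_v-1}}{1-q^{h_v}}\,,
\end{equation}
where $h_v$ is the hook length of $v$ and $k_v$ its arity (their $t$ is our
$s$). Multivariate rational functions attached to plane trees appear in
\cite{MNT}. For binary trees and forests, there are the $q$-analogs of
Bj\"orner and Wachs \cite{BW}, the multivariate versions of \cite{CHNT,HR},
and a version with multiplicities \cite{Pr}.

We follow the method of \cite{HNT}, in which a hook length formula is the
value of a character on the element of $\WQSym$ attached to a tree, but we
take the character as the unknown. This gives a functional equation for the
weights. A pair of $2\times2$ matrices provides a solution, and the resulting
Theorem~\ref{main} contains both (\ref{old}) and (\ref{NT}). Its weights have
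five parameters, with a sixth one at the root, and they depend on the sizes of
all the subtrees of a node. Formula (\ref{NT}) comes from two commuting
matrices. Finally, we find all the solutions of the functional equation
(Theorem~\ref{class}). Apart from the matrix weights, there are three explicit
degenerate types.

{\small
\subsection*{Notations}
The field $\K$ is algebraically closed, of characteristic $0$. A character is
a unital algebra morphism to $\K$. We set $[n]_q=1+q+\cdots+q^{n-1}$, and call
$q$ \emph{regular} if $[n]_q\ne0$ for all $n\ge1$. The \emph{nodes} of a plane
tree are its internal vertices, and each has at least two children. The
\emph{size} of a tree is its number of leaves minus one. The tree of size $0$
is written $\emptyset$.
}

\section{Word quasi-symmetric functions and a functional equation}

\subsection{Packed words and plane trees}

We first recall some facts from \cite{HNT,NT1}. A word is \emph{packed} if its
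set of letters is $\{1,\ldots,m\}$ for some $m\ge0$. Any word can be packed by
an increasing relabeling. The algebra $\WQSym$ has a basis $\M_u$ indexed by
packed words, and $\M_u\M_v$ is the sum over all packed concatenations of a
word packing to $u$ with a word packing to $v$. For nonempty $u,v$, this sum
splits into $\M_u\prec\M_v$, $\M_u\circ\M_v$ and $\M_u\succ\M_v$, according as
the greatest letter occurs in the first factor only, in both, or in the second
only.

Let $u'$ be $u$ with all occurrences of its greatest letter erased, and set
$\delta\M_u=\M_{u'}$, $\delta1=0$. Then
\begin{equation}\label{leib}
\begin{gathered}
\delta(\M_u\prec\M_v)=\M_{u'}\M_v,\qquad
\delta(\M_u\succ\M_v)=\M_u\M_{v'},\\
\delta(\M_u\circ\M_v)=\M_{u'}\M_{v'}.
\end{gathered}
\end{equation}

Write $u=v_1mv_2\cdots mv_k$, where the letters of the $v_i$ are smaller than
$m$. The tree $\TT(u)$ has subtrees $\TT(v_1),\ldots,\TT(v_k)$, the empty word
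giving $\emptyset$. Let $\F_k(\M_{u_1},\ldots,\M_{u_k})$ be the sum of the
$\M_u$ for which each $v_i$ packs to $u_i$. This operation is extended
multilinearly, and $\delta\F_k(f_1,\ldots,f_k)=f_1\cdots f_k$. The elements
\begin{equation}
\M_T=\sum_{\TT(u)=T}\M_u=\F_k(\M_{T_1},\ldots,\M_{T_k}),\qquad \M_\emptyset=1,
\end{equation}
form a basis of a subalgebra $\TD$, the free dendriform trialgebra on one
generator \cite{LR}. If $U$ has subtrees $U_1,\ldots,U_j$, the three parts of
the product are
\begin{equation}\label{prod}
\begin{split}
\M_T\M_U={}&\F_k(\M_{T_1},\ldots,\M_{T_{k-1}},\M_{T_k}\M_U)\\
&+\F_{k+j-1}(\M_{T_1},\ldots,\M_{T_k}\M_{U_1},\ldots,\M_{U_j})\\
&+\F_j(\M_T\M_{U_1},\M_{U_2},\ldots,\M_{U_j}).
\end{split}
\end{equation}

\subsection{Admissible weights}

A \emph{pattern} is a word in $0$ and $1$ containing at least one $1$. The
pattern $X(u)$ of a nonempty word $u$ is obtained by replacing its greatest
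letter by $1$ and the others by $0$. The pattern of a node $v$ whose subtrees
have sizes $r_1,\ldots,r_k$ is
\begin{equation}
X_v=0^{r_1}1\,0^{r_2}\cdots1\,0^{r_k}.
\end{equation}
Its length is the \emph{hook length} $h_v$, the size of the subtree rooted at
$v$.

A \emph{weight} is a function $w$ from patterns to $\K$. It defines a linear
form $\omega$ on $\WQSym$, with $\omega(1)=1$, and a hook product $H$, by
\begin{equation}
\omega(\M_u)=w(X(u))\,\omega(\M_{u'}),\qquad H(T)=\prod_{v\in T}w(X_v).
\end{equation}
We call $w$ \emph{admissible} if, for all patterns $X,Y$, of lengths $n,m$,
\begin{equation}\label{adm}
w(X)w(Y)=w(X0^m)\,w(Y)+w(XY)+w(X)\,w(0^nY).
\end{equation}
This is a scalar relation of Rota--Baxter type. See \cite{MNT} for the use of
Rota--Baxter operators in constructing characters.

\begin{proposition}\label{char}
{\rm(i)} If $w$ is admissible, then $\omega$ is a character of $\WQSym$, and
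$\omega(\M_T)=H(T)$ for all $T$.

{\rm(ii)} If $\M_T\mapsto H(T)$ is a character of $\TD$ and $w(1)\ne0$, then
$w$ is admissible.
\end{proposition}

\begin{proof}
(i) Let $u,v$ have patterns $X,Y$. The words in the three parts of $\M_u\M_v$
have patterns $X0^m$, $XY$ and $0^nY$. By (\ref{leib}),
\[
\omega(\M_u\M_v)=w(X0^m)\omega(\M_{u'}\M_v)+w(XY)\omega(\M_{u'}\M_{v'})
+w(0^nY)\omega(\M_u\M_{v'}).
\]
By induction on the total length, this is $\omega(\M_{u'})\omega(\M_{v'})$
times the right-hand side of (\ref{adm}), so it equals
$\omega(\M_u)\omega(\M_v)$. All words in $\M_T$ have the pattern $X$ of the
root. Hence
$\omega(\M_T)=w(X)\omega(\delta\M_T)=w(X)\prod_i\omega(\M_{T_i})$.

(ii) Applying the character to (\ref{prod}) gives (\ref{adm}) multiplied by
$\prod_i H(T_i)\prod_i H(U_i)$. Its value on $\M_1^n$ is $w(1)^n\neq0$, so
there are trees of every size with $H\ne0$. We choose the $T_i$ and $U_i$
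among them.
\end{proof}

\section{The matrix hook length formula}

\subsection{A solution of the functional equation}

Denote by $\<P\>$ the lower left entry of a $2\times2$ matrix $P$.

\begin{lemma}\label{four}
For any $2\times2$ matrices $P,Q,R,S$,
\begin{equation}
\<P\>\<Q\>\<RS\>+\<R\>\<S\>\<PQ\>=\<R\>\<Q\>\<PS\>+\<P\>\<S\>\<RQ\>.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $\<PQ\>=\<P\>Q_{11}+P_{22}\<Q\>$ and the three similar expressions.
The same four monomials appear on both sides.
\end{proof}

Let $A_0,A_1$ be $2\times2$ matrices with $\<A_0^n\>\ne0$ for all $n\geq1$.
For a pattern $X=x_1\cdots x_n$, set $A_X=A_{x_1}\cdots A_{x_n}$ and
\begin{equation}\label{matw}
w(X)=-\frac{\<A_X\>}{\<A_0^n\>}\,.
\end{equation}
Apply Lemma~\ref{four} to $A_X,A_Y,A_0^n,A_0^m$ and divide by
$\<A_0^n\>\<A_0^m\>\<A_0^{n+m}\>$. The result is (\ref{adm}), so this weight
is admissible.

\subsection{The difference equation}

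Let $u^{(j)}$ be the word left after erasing the $j$ greatest values of $u$.
For $t,z\in\K$, define
\begin{equation}
\omega_t(\M_u)=\sum_{j=0}^{\max(u)}\binom tj z^{|u|-|u^{(j)}|}\,
\omega(\M_{u^{(j)}}).
\end{equation}

\begin{theorem}[The matrix hook length formula]\label{main}
For the weight {\rm(\ref{matw})} and any plane tree $T$,
\begin{equation}\label{hook}
\sum_{\TT(u)=T}\omega(\M_u)=H(T)=\prod_{v\in T}
\frac{-\<A_0^{r_1}A_1A_0^{r_2}\cdots A_1A_0^{r_k}\>}{\<A_0^{h_v}\>}\,,
\end{equation}
where $r_1,\ldots,r_k$ are the sizes of the subtrees of $v$. More generally,
$\omega_t$ is a character, and if $T$ has subtrees $T_1,\ldots,T_k$, the
polynomial $x_T(t)=\omega_t(\M_T)$ satisfies
\begin{equation}\label{new}
x_T(t)=H(T)+z^{k-1}\sum_{i=0}^{t-1}x_{T_1}(i)\cdots x_{T_k}(i).
\end{equation}
In particular, $x_T(1)$ is the product {\rm(\ref{hook})} with $z^{k-1}$ added
to the factor of the root.
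\end{theorem}

\begin{proof}
Formula (\ref{hook}) follows from Proposition~\ref{char}. Set
$\delta_z\M_u=z^{|u|-|u'|}\M_{u'}$ and $\delta_z1=0$. By (\ref{leib}),
$1+\delta_z$ is an algebra endomorphism. For integers $t\ge0$, the form
$\omega_t=\omega\circ(1+\delta_z)^t$ is therefore a character, and this
extends to all $t$ by polynomiality. Finally, $\omega_0=\omega$,
$\omega_{t+1}-\omega_t=\omega_t\circ\delta_z$, and
$\delta_z\M_T=z^{k-1}\M_{T_1}\cdots\M_{T_k}$, which gives (\ref{new}).
\end{proof}

\subsection{Specializations}

Take
\begin{equation}\label{A0}
A_0=\begin{pmatrix}q&0\\1&1\end{pmatrix},\qquad\text{so that}\qquad
A_0^n=\begin{pmatrix}q^n&0\\ {[n]_q}&1\end{pmatrix}.
\end{equation}
The parameters of $w$ are then $q$ and the four entries of $A_1$.

For $A_1=0$ and $z=1$, we have $\omega_t(\M_u)=\binom t{\max(u)}$, and
(\ref{new}) is the theorem of \cite{HNT}. For
$A_1=\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$, only binary
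nodes survive, and $w(0^l10^r)=q^r/[l+r+1]_q$. A permutation $\sigma$ of
length $n$ has weight $q^{{\rm inv}(\sigma)}/[n]_q!$, and (\ref{hook}) is the
Bj\"orner--Wachs formula for inversions. For
$A_1=s+\frac{q-s}{q-1}(A_0-1)$, which commutes with $A_0$, a node has weight
$(q^{h_v}-s^{k_v-1})/(1-q^{h_v})$, and $z=t=1$ gives (\ref{NT}).

When $A_1$ has rank one, the weight of each node factors further.

\begin{corollary}\label{rank}
For $X=0^{r_1}1\cdots1\,0^{r_k}$ of length $n$, let $w(X)$ be either of
\begin{gather}
\frac{(1-\alpha q^{r_1})(1-\alpha\beta q^{r_2})\cdots
(1-\alpha\beta q^{r_{k-1}})(1-\beta q^{r_k})}{q^n-1}\,,\\
-\frac{(r_1+\alpha)(r_2+\alpha+\beta)\cdots
(r_{k-1}+\alpha+\beta)(r_k+\beta)}{n}\,.
\end{gather}
Then $\sum_{\TT(u)=T}\omega(\M_u)=\prod_{v\in T}w(X_v)$ for every plane tree
$T$.
\end{corollary}

\begin{proof}
For the first weight, take $A_1=\xi\eta/(1-q)$, with the column
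$\xi=(\alpha(1-q),1-\alpha)^{\sf T}$ and the row $\eta=(1-\beta,1-q)$. Then
\[
(A_0^r\xi)_2=1-\alpha q^r,\quad
\eta A_0^r\xi=(1-q)(1-\alpha\beta q^r),\quad
(\eta A_0^r)_1=1-\beta q^r.
\]
For the second, take $q=1$ and $A_1=(1,\alpha)^{\sf T}(\beta,1)$.
\end{proof}

The weight (\ref{exw}) is the second one with $\alpha=\beta=1$.

\subsection{A multivariate version}

One may give each position $i$ its own matrices $A_0^{(i)},A_1^{(i)}$, which a
letter keeps when others are erased. In (\ref{matw}), both products are then
taken from left to right over the positions of the subword at hand, the
denominators being assumed nonzero. Lemma~\ref{four} still gives (\ref{adm})
for two subwords, one entirely to the left of the other. The proof of
Proposition~\ref{char}(i) uses nothing more, so (\ref{hook}) remains true. The
pairs
\[
\begin{pmatrix}1&0\\y_i&1\end{pmatrix},\
\begin{pmatrix}0&0\\-1&0\end{pmatrix}
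\qquad\text{and}\qquad
\begin{pmatrix}y_i&0\\y_i-1&1\end{pmatrix},\
\begin{pmatrix}0&0\\-1&1\end{pmatrix}
\]
give the factors $1/\sum y_i$ (for binary nodes) and $1/(\prod y_i-1)$, of the
kind met in mould calculus \cite{CHNT,MNT}.

\section{Classification of the hook length formulas}

\subsection{Reduction to binary nodes}

Associate with a weight the array $g(l,r)=w(0^l10^r)$, $l,r\ge0$. We index its
\emph{rows} and \emph{columns} by hook lengths. Row $l$ and column $r$ are thus
the sequences
\begin{equation}
a(n)=g(l,n-l-1)\quad(n>l),\qquad b(p)=g(p-r-1,r)\quad(p>r).
\end{equation}
Two such sequences are \emph{compatible} if, for each $N\ge l+r+2$, the
quantity
\begin{equation}\label{comp}
C(N)=\bigl(a(N)-a(n)\bigr)\bigl(b(N)-b(N-n)\bigr)
\end{equation}
is independent of $n$ in the \emph{range} $l<n<N-r$.

\begin{proposition}\label{red}
The map $w\mapsto g$ is a bijection from the admissible weights onto the
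arrays in which every row is compatible with every column.
\end{proposition}

\begin{proof}
Put $W=-w$ on patterns and $W(0^n)=1$. Let $\rho_X(m)=W(X0^m)-W(X)$ and
$\sigma_X(m)=W(0^mX)-W(X)$. Then (\ref{adm}) reads $W(XY)=\Phi(X,Y)$, where
\begin{equation}
\Phi(X,Y)=W(X)W(Y)+\rho_X(|Y|)W(Y)+W(X)\sigma_Y(|X|).
\end{equation}
This holds trivially if $X$ or $Y$ contains no $1$. Otherwise it expresses
$W(XY)$ through words with fewer ones, so $g$ determines $w$. For
$X=0^l10^{n-l-1}$ and $Y=0^{N-n-r-1}10^r$, $\Phi(X,Y)$ is $a(N)b(N)$ minus the
right-hand side of (\ref{comp}). Hence compatibility says exactly that $W$ is
well defined on words with two ones.

Assume compatibility. Let $s\geq2$, and suppose that $W$ is defined and
satisfies the equation on words with fewer than $s$ ones. We must compare two
cuts of a word $XYZ$ with $s$ ones, where $X$ and $Z$ are patterns. Let
$n,m,p$ be the lengths of $X,Y,Z$. We have
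\begin{align*}
\Phi(X,YZ)&=\rho_X(m+p)W(YZ)+W(X)W(0^nYZ),\\
\Phi(XY,Z)&=W(XY0^p)W(Z)+W(XY)\sigma_Z(m+n).
\end{align*}
Expand $W(YZ)$ and $W(0^nYZ)$ by cutting before $Z$, and $W(XY0^p)$ and
$W(XY)$ by cutting after $X$. The difference of the two lines is $W(Y)$ times
\begin{equation}\label{star}
\rho_X(m+p)\sigma_Z(m)-\rho_X(m)\sigma_Z(m+n).
\end{equation}
We show that (\ref{star}) vanishes for all $m$, by induction on the number of
ones in $X$ and $Z$. If each has a single $1$, this follows from
compatibility, on taking $Y=0^m$. Otherwise, by symmetry, let $X=X_1X_2$, with
patterns $X_i$ of lengths $n_i$. Cutting after $X_1$ gives
\[
\rho_X(m)=\rho_{X_1}(n_2+m)\rho_{X_2}(m)+W(X_2)\rho_{X_10^{n_2}}(m)
+W(X_1)\rho_{0^{n_1}X_2}(m).
\]
The last two terms contribute $0$ to (\ref{star}) by induction. So does the
first, since the induction hypothesis for $X_2$ and then for $X_1$ gives
\begin{align*}
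\rho_{X_1}(n_2+m+p)\rho_{X_2}(m+p)\sigma_Z(m)
&=\rho_{X_1}(n_2+m+p)\rho_{X_2}(m)\sigma_Z(m+n_2)\\
&=\rho_{X_1}(n_2+m)\rho_{X_2}(m)\sigma_Z(m+n).\qedhere
\end{align*}
\end{proof}

\subsection{Compatible sequences}

Let $D\ge1$ and let $q\ne0$ be regular. Set $e_{D,q}(n)=1/[k]_q$ if $n=kD$,
and $e_{D,q}(n)=0$ if $D\nmid n$. Let $V_{D,q}$ be the span of $e_{D,q}$ and
the constant sequence $1$. Using $[k]_{1/q}=q^{1-k}[k]_q$, one checks that
$V_{1,q}=V_{1,1/q}$, and that $e=e_{D,q}$ and $\bar e=e_{D,1/q}$ satisfy
\begin{equation}\label{ee}
\bigl(e(N)-e(n)\bigr)\bigl(\bar e(N)-\bar e(N-n)\bigr)=e(N)\bar e(N).
\end{equation}
Thus every element of $V_{D,q}$ is compatible with every element of
$V_{D,1/q}$. The main step of the classification is a converse.

\begin{lemma}\label{pair}
If $a$ and $b$ are compatible and neither is eventually constant, then
$a\in V_{D,q}$ and $b\in V_{D,1/q}$ for some $D\ge1$ and some regular $q\ne0$.
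\end{lemma}

\begin{proof}
\emph{Step 1: $C(N)\ne0$ for infinitely many $N$.}
Otherwise, $a(n+p)=a(n)$ or $b(n+p)=b(p)$ whenever $n>l$, $p>r$ and $n+p$ is
large. This property survives composing $a$ and $b$ with maps $\K\to\{0,1\}$,
which we choose so that neither becomes eventually constant. The pair $(a,b)$
then takes two opposite values of $\{0,1\}^2$ infinitely often. Let $I$ and
$J$ be the sets of integers $>\max(l,r)$ where it takes these values.

Fix $j\in J$. For large $i\in I$, the property applied to $(n,p)=(j,i-j)$ and
$(i-j,j)$ shows that $i-j\in I$. So $j$ is an eventual period of $I$, and the
least eventual period $d_I$ divides every element of $J$. Likewise $d_J$
divides every element of $I$. It follows that $d_I$ and $d_J$ divide each
other, and that $I$ and $J$ both contain all large multiples of $d_I$. This is
absurd, since they are disjoint.

We return to the original sequences. If $C(N)\ne0$, then for $n,n'$ in the
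range we have $a(n)\ne a(N)$, $b(N-n)\ne b(N)$, and
\begin{equation}\label{mirror}
a(n)=a(n')\iff b(N-n)=b(N-n').
\end{equation}
In particular, $a$ and $b$ take infinitely many values.

\emph{Step 2: the runs of equal consecutive terms of $a$ and $b$ have bounded
length.} Choose $p$ with $b(p)\ne b(p+1)$. If $a(n)=a(n+1)$, comparing $n$ and
$n+1$ in (\ref{comp}) for $N=n+p+1$ gives $a(n+p+1)=a(n)$. A run of length
$p+1$ in $a$ would therefore never end. The same argument applies to $b$.

\emph{Step 3: if $a$ takes a value $\alpha$ more than once, then
$E=a^{-1}(\alpha)$ is periodic.} Call $E$ and its complement in $\{n>l\}$ the
two \emph{sides}. For large $N$, and $n,n'$ in the range,
\begin{equation}\label{side}
n,n'\text{ both on the side opposite to }N\ \Longrightarrow\ b(N-n)=b(N-n').
\end{equation}
Indeed, if $N\notin E$, we cancel $a(N)-\alpha$ in (\ref{comp}). If $N\in E$,
evaluating (\ref{comp}) at $\min E$ gives $C(N)=0$, so both values equal
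$b(N)$.

If $E$ were finite, (\ref{side}) would make $b$ eventually periodic, contrary
to Step~1. So $E$ is infinite. An interval contained in $E$ is a run of $a$,
and an interval contained in the other side gives a run of $b$, by
(\ref{side}). By Step~2, both sides have gaps bounded by some $B$. Let
$p>r+B$ be a large index at which a value of $b$ occurs for the first time.
Given $n>l$, let $n'$ be the next integer on its side, and let $N=n+p$. Then
$b(N-n')\ne b(p)=b(N-n)$, so $N$ is on the side of $n$. Hence $p$ is a period
of $E$. Let $D\ge2$ be its least period.

\emph{Step 4: $E$ consists of the non-multiples of $D$.}
For a nonzero residue $y$ modulo $D$, there is a residue $x$ such that $x$ and
$x+y$ are on opposite sides. Taking $N\equiv x+y$ in (\ref{side}), we see that
$b$ is constant on the class $y$. Consequently $C(N)=0$ for all large
$N\not\equiv0$, and (\ref{mirror}) holds for arbitrarily large $N\equiv0$. So
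$a$ is also constant on each nonzero class, and for nonzero residues,
$a(x)=a(y)$ if and only if $b(-x)=b(-y)$.

Fix a nonzero residue $x$, and let $m(x)$ be the number of nonzero residues
$y$ with $a(y)=a(x)$. If $y\ne0$ and $a(y)\ne a(x)$, the vanishing of $C(N)$
for large $N\equiv x$ gives $b(x-y)=b(x)$, that is, $a(y-x)=a(-x)$. The last
equality also holds for $y=0$. Hence $m(-x)\ge D-m(x)$. There are only $D-1$
nonzero residues, so $a(-x)=a(x)$ and $m(x)\ge D/2$. Since this holds for
every $x$, the sequence $a$ takes a single value on the nonzero classes, and
so does $b$. Finally, $E$ does not contain the zero class, since $a$ takes
infinitely many values.

Two sets of non-multiples always meet, so $a$ has at most one repeated value.
If it has none, put $D=1$. In all cases, $a$ and $b$ are constant off the
multiples of $D$, and $a$ is injective on these multiples. By (\ref{mirror}),
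so is $b$. Thus $C(N)\ne0$ for all large multiples $N$ of $D$.

\emph{Step 5: conclusion.} For such $N$, the M\"obius transformation
\[
\theta_N(x)=b(N)-\frac{C(N)}{a(N)-x}
\]
sends $a(n)$ to $b(N-n)$ for $n$ in the range, $\infty$ to $b(N)$, and $a(N)$
to $\infty$. Then $\varphi=\theta_{N+D}^{-1}\theta_N$ sends $a(n)$ to
$a(n+D)$. Being determined by three points, it does not depend on $N$. With
$\psi=\theta_N\varphi^{-1}\theta_N^{-1}$, we get
$\theta_{N+kD}=\theta_N\varphi^{-k}=\psi^k\theta_N$. Evaluating at $a(kD)$ and
at $a(N)$ yields
\[
a(kD)=\varphi^k(\infty)\quad(kD>l),\qquad b(kD)=\psi^k(\infty)\quad(kD>r).
\]
In particular, neither map fixes $\infty$. Let $\alpha$ be a fixed point of
$\varphi$, chosen to be the repeated value of $a$ if $D\ge2$. Then
$\beta=\theta_N(\alpha)$ is fixed by $\psi$, and is the repeated value of $b$
if $D\geq 2$. In the coordinates $1/(x-\alpha)$ and $1/(x-\beta)$, the maps
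$\varphi$ and $\psi$ are affine, with inverse slopes $q$ and $1/q$. Therefore
\[
\frac1{a(kD)-\alpha}=\kappa\,[k]_q,\qquad
\frac1{b(kD)-\beta}=\kappa'\,[k]_{1/q}
\]
for some constants $\kappa,\kappa'$. The left-hand sides are nonzero for all
large $k$, so $q$ is regular.
\end{proof}

If $b$ is eventually equal to $\gamma$, call $p$ a \emph{defect} of $b$ when
$b(p)\ne\gamma$.

\begin{lemma}\label{defect}
Let $a$ and $b$ be compatible, with $b$ eventually constant and having a last
defect $P$. Then $a(N)=a(N-p)$ for every defect $p$ and every $N\ge P+l+2$.
\end{lemma}

\begin{proof}
Taking $n=N-P-1$ in (\ref{comp}) gives $C(N)=0$. Now take $n=N-p$.
\end{proof}

\subsection{The list of solutions}

Write $n=l+r+1$, and let $\varepsilon_D(n)$ be $1$ if $D\mid n$ and $0$
otherwise. Exchanging $l$ and $r$ preserves compatibility, and amounts to
reflecting the trees.

\begin{theorem}\label{class}
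Up to reflection, the arrays of the admissible weights are exactly the
following.
\begin{itemize}
\item[(M)] \emph{Matrix type:} $g(l,r)=-\<A_0^lA_1A_0^r\>/[n]_q$, where $A_0$
is given by {\rm(\ref{A0})}, $q$ is regular (possibly $0$), and $A_1$ is
arbitrary. The weight is then {\rm(\ref{matw})}.
\item[(P)] \emph{Periodic type:} $g(l,r)=\tau(l)+y(l)\,e_{D,q}(n)$, where
$D\ge2$, $q\ne0$ is regular, $\tau$ is constant if $D\ge3$ and $2$-periodic if
$D=2$, and
\begin{equation}\label{recy}
y(l+D)=q\,y(l)+\tau(l+1)-\tau(l).
\end{equation}
\item[(O)] \emph{One-sided type:} $g(l,r)=y(l)$, with $y$ arbitrary.
\item[(F)] \emph{Finite type:} $g(l,r)=\gamma(r)+y(l)\,\varepsilon_D(n)$,
where $D\ge2$, $\gamma(r+D)=\gamma(r)$ for $r\ge1$, and $y(l)=0$ for $l>L$,
for some $L\geq0$. If $L\ge1$, one also requires $\gamma(D)=\gamma(0)$, and
$g(l,r)=g(l,0)$ whenever $n\le L$.
\end{itemize}
\end{theorem}

\begin{proof}
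We use Proposition~\ref{red}, and first check that these arrays occur. Type
(M) was treated in Section~3, and in type (O) the rows are constant.

For type (P), we claim that, when $D\ge2$, these are exactly the arrays with
rows in $V_{D,q}$ and columns in $V_{D,1/q}$. The latter condition means that
\[
g(l,r)=\tau(l)+y(l)e_{D,q}(n)=\bar\tau(r)+\bar y(r)e_{D,1/q}(n)
\]
for some sequences $\tau,y,\bar\tau,\bar y$. For $D\nmid n$, it says that
$\tau(l)=\bar\tau(r)$. So $\bar\tau=\tau$, and this sequence is constant if
$D\ge3$ and $2$-periodic if $D=2$. For $n=kD$, we then have
$\bar\tau(r)=\tau(l+1)$, and the condition becomes
\[
q^{k-1}\bar y(r)=y(l)+\bigl(\tau(l)-\tau(l+1)\bigr)[k]_q.
\]
The value of $\bar y(r)$ so defined is unchanged under
$(l,k)\mapsto(l+D,k+1)$ if and only if (\ref{recy}) holds. This proves the
claim, and compatibility follows from (\ref{ee}).

Consider type (F), and a row $a$ and a column $b$. If $L\ge1$, then $a$ is
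$D$-periodic and the defects of $b$ are multiples of $D$. The product in
(\ref{comp}) therefore equals $(a(N)-a(n))(b(N)-\gamma(r))$. It vanishes
unless $N-r-1\le L$, in which case $a$ is constant on the range. If $L=0$, the
product can be nonzero only for $N-n=r+1$ divisible by $D$. If the range has
more than one point, this $n$ is at least $l+2$, so $a(N)=a(n)$.

Conversely, let all rows and columns of $g$ be compatible. Leaving aside type
(O) and its reflection, some row and some column are nonconstant.

\emph{Case 1: some row and some column are not eventually constant.} By
Lemma~\ref{pair}, they take infinitely many values. By Lemma~\ref{defect}, no
nonconstant row or column is then eventually constant. So Lemma~\ref{pair}
applies to every pair formed by a nonconstant row and a nonconstant column. A
nonconstant element of $V_{D,q}$ determines $D$, and determines $q$ (up to
inversion if $D=1$), as the slope of $\varphi$. Hence all rows lie in the same
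$V_{D,q}$, and all columns in $V_{D,1/q}$. If $D\ge2$, we are in type (P). If
$D=1$, then $[n]_q\,g(l,r)$ lies in the span of $[l]_q$ and $1$ as a function
of $l$, and in that of $q^r$ and $[r]_q$ as a function of $r$. Since
\begin{equation}\label{bil}
\<A_0^lA_1A_0^r\>=\begin{pmatrix}[l]_q&1\end{pmatrix}A_1
\begin{pmatrix}q^r\\ {[r]_q}\end{pmatrix},
\end{equation}
we are in type (M).

\emph{Case 2: up to reflection, all columns are eventually constant.} Let
$\gamma(r)$ be the limit of column $r$, and $D$ the greatest common divisor of
all the defects of all the columns. By Lemma~\ref{defect}, each row is
eventually $D$-periodic, and is periodic from its second term on. Hence
\begin{equation}\label{per}
g(l,r+D)=g(l,r)\qquad(r\ge1).
\end{equation}
If $D=1$, the rows are constant for $r\ge1$. The reflected argument then shows
that the columns are constant for $l\ge1$. So $g$ depends only on whether
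$l=0$ and whether $r=0$. By (\ref{bil}), this is type (M) with $q=0$.

Let $D\ge2$. We have $g(l,r)=\gamma(r)$ unless $D\mid n$. By (\ref{per}),
there is a largest $L$ such that $g(L,r)\ne\gamma(r)$ for some $r$. If $L=0$,
we are in type (F). If $L\ge1$, fix such an $r$. The last defect of its column
is $P=L+r+1$, and $P-1>r$ is not a defect. For any row $l$, take $N=P+l+1$ in
(\ref{comp}). The choice $n=l+2$ gives $C(N)=0$, and then $n=l+1$ gives
$g(l,P)=g(l,0)$. So (\ref{per}) extends to the first term of each row, and $g$
has the form given in (F), with $\gamma$ periodic and $y(L)\ne0$. Finally, for
$l<L$ and $N=P$, the product in (\ref{comp}) is $(a(P)-a(n))\,y(L)$, as in the
first part of the proof. Thus $a(n)$ is constant for $l<n\le L$, which is the
last condition of (F).
\end{proof}

\begin{corollary}
An admissible weight such that $w(1)$ differs from each of $w(10)$, $w(01)$,
$w(100)$ and $w(001)$ is a matrix weight.
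\end{corollary}

\begin{proof}
In types (P) and (F), $g(0,0)$ equals $g(1,0)$ if $D\ge3$, and $g(2,0)$ if
$D=2$. In type (O), it equals $g(0,1)$.
\end{proof}

\subsection{A special factor at the root}

In (\ref{NT}), the root has a weight of its own. For nonvanishing weights,
this freedom brings nothing new at the other nodes. Observe first that, given
nonzero scalars $\lambda_n$ with $\lambda_0=1$, replacing $w$ by
\begin{equation}\label{gauge}
\tilde w(X)=\frac{\lambda_{|X|}}{\lambda_{r_1}\cdots\lambda_{r_k}}\,w(X),
\qquad X=0^{r_1}1\cdots1\,0^{r_k},
\end{equation}
multiplies $H(T)$ by $\lambda_n$ for $T$ of size $n$. The effect on a product
over the non-root nodes can thus be absorbed in the factor of the root.

\begin{proposition}
Let $c$ and $w$ be nowhere vanishing weights such that
$\M_T\mapsto c(X_{\rm root})\prod_{v\ne{\rm root}}w(X_v)$ is a character of
$\TD$. Then $\tilde w$ is admissible for a suitable choice of the $\lambda_n$.
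\end{proposition}

\begin{proof}
Regard $H$ as a linear form on $\TD$, and define $\mu$ by
$H(\M_T\M_U)=\mu(T,U)H(T)H(U)$. It is $1$ if $T$ or $U$ is $\emptyset$.
Otherwise, let $X,Y$ be the patterns of their roots and $n,m$ their sizes.
Applying the character to (\ref{prod}) gives
\begin{equation}\label{root}
\begin{split}
c(X)c(Y)={}&c(X0^m)w(Y)\mu(T_k,U)+c(XY)\mu(T_k,U_1)\\
&+w(X)c(0^nY)\mu(T,U_1).
\end{split}
\end{equation}
Applying $H$ instead shows that $w(X)w(Y)\mu(T,U)$ equals the same right-hand
side with $w$ in place of $c$.

We claim that $\mu$ depends only on the two sizes. Assume this for total size
less than $N$. By the second relation, in total size at most $N$ it depends
only on the patterns of the roots. Let $S$ and $U$ be nonempty of total size
$N$, and apply (\ref{root}) to the tree $T$ with subtrees $\emptyset,S$. As
$T$ and $U_1$ have total size at most $N$, we find that $\mu(S,U)$ depends on
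$S$ only through its size. The same holds for $U$ by symmetry, which proves
the claim. We now write $\mu(n,m)$, so that $H(fg)=\mu(n,m)H(f)H(g)$ for
$f,g\in\TD$ homogeneous of degrees $n,m$.

Suppose that $H(\M_1^d)=0$, with $d\ge2$ minimal. Then $\mu(1,d-1)=0$. For any
tree $U$ of size $m$, we have $H(\M_1^d\M_U)=0$, whence
$\mu(1,m)\cdots\mu(1,m+d-1)=0$. So $\mu(1,m)=0$ for some $m\ge d$. Likewise
$\mu(n,1)=0$ for some $n\ge2$. For $T$ of size $n$, this gives
$H(\M_T\M_1^{d-1})=0$, so $\mu(n,d-1)=0$. Choose $T,U$ of sizes $n,m$, with
$T_k$ of size $1$ and $U_1$ of size $d-1$. Then (\ref{root}) reads
$c(X)c(Y)=0$, a contradiction.

We may therefore set $\lambda_n=1/H(\M_1^n)$, so that
$\mu(n,m)=\lambda_n\lambda_m/\lambda_{n+m}$. The hook product of $\tilde w$ is
then a character, and Proposition~\ref{char}(ii) applies.
\end{proof}

\section{Concluding remarks}

The specializations used for plane trees in \cite{HNT,NT2} factor through the
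commutative quasi-symmetric functions, so the weight of a packed word depends
only on the multiplicities of its letters. The characters of
Theorem~\ref{main} do not factor in this way in general. In the table of the
introduction, $142433$ and $341422$ already receive different weights, and so
do the rearrangements $132311$ and $231311$ of a single word.

Since $\M_1^n$ is the sum of the $\M_T$ over all trees of size $n$, each
admissible weight also gives a summation formula over trees,
$\sum_TH(T)=w(1)^n$. For the second weight of Corollary~\ref{rank}, this sum
is $(-\alpha\beta)^n$.

Two related questions are not treated here. We have not listed all the
possible special factors at the root, of which Theorem~\ref{main} gives a
one-parameter family. Nor have we classified the formulas in which the weight
of a node depends on its position among its siblings, as happens for binary
trees in \cite{NT2}.

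\end{document}
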